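# Three-loop Yukawa coupling corrections to scalar quark pair production in high energy $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Yukawa coupling corrections to stop and sbottom pair production in the Minimal Supersymmetric Standard Model at energies well above the particle masses. In this limit the amplitude is a sum of energy independent wave function factors multiplied by massless form factors. We obtain these form factors through three loops in closed form, including the constant terms, for arbitrary top and bottom Yukawa couplings. They were previously known at one loop and in the leading logarithmic approximation. The derivation combines conformal invariance at a fixed point in $4-2\epsilon$ dimensions with an exact two-loop calculation. We find that the $SU(2)$ and hypercharge vertices of the left-handed squarks receive equal corrections through two loops and differ at three loops.

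## I. INTRODUCTION

If supersymmetry is realized near the TeV scale, the top and bottom squarks are of special interest because their Yukawa couplings can be large. A multi-TeV lepton collider would measure their production rates accurately. The interpretation of such measurements requires radiative corrections.

The one-loop Yukawa corrections to $e^+e^-\to\tilde t_i\tilde t_j^*,\ \tilde b_i\tilde b_j^*$ in the Minimal Supersymmetric Standard Model (MSSM) were calculated by Eberl, Kraml and Majerotto [1] and by Bi, Dai and Qi [2]. They can exceed 10%. The full one-loop electroweak corrections were given in [3,4], and electroweak Sudakov logarithms were resummed in [5].

Beyond one loop, the work closest to ours is that of Beccaria and Mirabella [6]. Building on early studies of Yukawa theories [7], they showed that the purely Yukawa logarithms are governed by the renormalization group, and they summed the leading terms $(y^2\ln s)^n$. Their solution contains a boundary value, the vertex at the scale $\sqrt s$, which they did not need and did not calculate. Two-loop form factors in a non-supersymmetric Yukawa model were used in [8] to extract infrared anomalous dimensions. We know of no two-loop or three-loop calculation of the MSSM vertex.

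In this paper we calculate this vertex through three loops, for a general cubic superpotential and a general conserved current. The result is Eq. (3.2). With the known anomalous dimensions, it sums all terms $y^{2n}\ln^{n-k}s$ of the vertex with $k\le3$, where [6] has $k=0$.

No three-loop vertex integral has to be evaluated from scratch. We use the idea that a theory is conformal at a fixed point in non-integer dimension, and that this constrains its four-dimensional perturbation series. This idea has been applied to evolution equations in [9] and to amplitudes and correlators in [10]. Conformal three-point functions in momentum space and their light-cone limits are also known [11]. What is new here is that these constraints, together with two simple classes of graphs, determine the three-loop form factor away from the fixed point.

Our results have three limitations.

- They hold at lowest order in the gauge couplings, so QCD corrections are not included.
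- They hold up to terms suppressed by powers of mass over $\sqrt s$.
- The absolute cross section also needs energy independent wave function factors. These follow from published self-energies through two loops, and we do not calculate them at three loops. They cancel in the ratios given in Sec. III D.

Sec. II sets up the renormalization and the high energy limit. Sec. III contains the analytic results and their derivation, and Sec. IV shows their size. We conclude in Sec. V. The MSSM coupling factors are listed in Appendix A and the loop integrals are evaluated in Appendix B.

## II. RENORMALIZATION SCHEME

We keep the lowest order in the electroweak couplings $g,g'$ at fixed Yukawa couplings, vacuum expectation values and soft parameters. The corrections then arise in a softly broken Wess–Zumino model coupled to external $W^3$ and $B$ fields. We use dimensional reduction with $d=4-2\epsilon$ and the $\overline{\rm DR}$ scheme at the scale $\mu$.

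### A. Gauge boson renormalization

The gauge fields couple to conserved currents, so the Yukawa interactions do not renormalize $g$ and $g'$ at this order. At large $s$ the gauge boson self-energies give relative corrections of order $g^2$, which we drop.

The mass-enhanced self-energy terms emphasized in [2] survive only in the relation between $g,g'$ and the measured masses:

$$
\frac{g^2}{g^2+g'^2}=\frac{M_W^2}{\rho M_Z^2},\qquad \frac1{e^2}=\frac1{g^2}+\frac1{g'^2}. \tag{2.1}
$$

The parameter $\rho$ does not depend on $s$. Its two-loop Yukawa corrections are given in [12].

### B. Renormalization of squark wave function

We write the superpotential as $\frac16y_{ikl}\Phi_i\Phi_k\Phi_l$ and define

$$
w_{i;kl}=\frac{|y_{ikl}|^2}{16\pi^2}.
$$

The symbol $\sum w$ means $\sum_{k,l}w_{i;kl}$, over ordered pairs at fixed $i$. We assume that symmetries make the massless two-point functions diagonal. This is so in the MSSM with third generation couplings.

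The superpotential is not renormalized. With a dot denoting $d/d\ln\mu^2$, we therefore have

$$
\Phi_{i,\rm bare}=Z_i^{1/2}\Phi_i,\qquad \gamma_i=\dot Z_i/Z_i,\qquad \dot w_{i;kl}=w_{i;kl}(-\epsilon+\gamma_i+\gamma_k+\gamma_l). \tag{2.2}
$$

Through three loops the following invariants occur:

$$
\begin{aligned}
&P_i=\tfrac12\sum w,\qquad S_i=\sum w\,P_k,\\
&A_i=\sum w\,P_k^2,\qquad B_i=\sum w\,P_kP_l,\qquad C_i=\sum w\,S_k,\\
&E_i=(16\pi^2)^{-3}\sum y_{iab}\,y^*_{acd}\,y^*_{bef}\,y_{ceg}\,y_{dfh}\,y^*_{ghi}.
\end{aligned}\tag{2.3}
$$

They correspond to the one-loop, the two-loop and the four three-loop self-energy supergraphs. The last graph is non-planar. The anomalous dimension is [13]

$$
\gamma_i=P_i-S_i-A_i-\tfrac12B_i+2C_i+\tfrac32\zeta_3E_i+\dots, \tag{2.4}
$$

and its four-loop term for general couplings is also known [14].

Let $a,b\in\{L,R\}$ label the renormalized squark fields of the broken theory. Near a non-degenerate pole their full propagator matrix is

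$$
G_{ab}(p^2)\to\frac{\bar R_{ai}R_{ib}}{p^2-M_i^2}. \tag{2.5}
$$

The factors $R$ replace the mixing matrix and the on-shell wave function constants of [1,2]. For an unstable squark the pole is complex, and the amplitude is defined by its residue.

The factors $R$ do not depend on $s$. They follow at one loop from the self-energies in [1,2], and at two loops from those in [15]. They are sensitive to the light Higgs mass, which must be kept at its radiatively corrected value, as in [2].

### C. Renormalization of the gauge boson and squark vertex

Consider a current under which $\Phi_i$ has charge $q_i$. Conservation means $q_i+q_k+q_l=0$ whenever $y_{ikl}\neq0$. Let all masses and dimensionful couplings be of order $\Lambda\ll\sqrt s$.

The one-particle irreducible (1PI) vertex of this current has no mass singularities [6,7]. We recall the reason, using the standard power counting of [16].

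1. As $\Lambda/\sqrt s\to0$, a singular region consists of a hard subgraph, jets along the two squarks, and soft lines.
2. Without vector fields, each line joining a jet to the hard subgraph beyond the first costs a factor $\Lambda/\sqrt s$.
3. Every soft line also costs a positive power. Trilinear couplings count as $\Lambda$, and the derivatively coupled Goldstone bosons give no enhancement.
4. An unsuppressed jet is therefore joined to the hard subgraph by a single line. It is then an external self-energy, which a 1PI graph does not contain.

Only the hard region remains, and in it we may set $\Lambda=0$. We drop terms proportional to the total momentum, which vanish against the electron current. The renormalized vertex then becomes

$$
\Gamma^\mu_{ab}=\delta_{ab}\,q_aF_a\,(p+p')^\mu+\text{power corrections}. \tag{2.6}
$$

Here $F_a$ is the on-shell form factor of the massless supersymmetric theory, and it is finite. The momenta $p,p'$ flow along the squark line. We calculate with Euclidean $Q^2=(p-p')^2$ and continue to $Q^2=-s-i0$ at the end. The same counting applies in $d$ dimensions to the massless vertex with $p^2,p'^2\ll Q^2$.

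Supersymmetry simplifies $F$. On shell, the effective coupling to an external vector superfield $V$ can only be $\int d^4\theta\,F\,V\bar\Phi\Phi$. Indeed, spinor derivatives can be moved off $V$, and the remaining structures vanish by chirality and the field equations. Thus $F$ is also the form factor of the scalar operator

$$
J=\sum_kq_k\phi_k^\dagger\phi_k .
$$

We use $J$ for explicit graphs and the vector current for the conformal argument.

Finally, we normalize each loop integral as

$$
\int_k=\int\frac{d^dk}{\pi^{d/2}N_\epsilon},\qquad N_\epsilon=\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}. \tag{2.7}
$$

The one-loop bubble is then exactly $(\hat\mu^2/Q^2)^\epsilon/\epsilon$ [17]. At $\epsilon=0$, minimal subtraction with this measure reproduces $\overline{\rm DR}$ with $\hat\mu^2=\mu^2\exp(2)$. The natural logarithm is therefore

$$
\ell=\ln\frac{Q^2}{\mu^2}-2\ \longrightarrow\ \ln\frac s{\mu^2}-2-i\pi . \tag{2.8}
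$$

## III. ANALYTIC RESULTS

### A. Vertex corrections

Define one further invariant, which depends on the charges:

$$
N_i=\sum w\,q_k\,(P_k^2+S_k). \tag{3.1}
$$

Our main result is that, at $\ell=0$ and $\epsilon=0$, $F_i=1+h_i+O(y^8)$ with

$$
\boxed{\begin{aligned}
h_i={}&-\left(\tfrac32+\zeta_2\right)S_i+\left(\tfrac53+2\zeta_2+\tfrac23\zeta_3\right)A_i+\left(\tfrac56+\zeta_2-\tfrac23\zeta_3\right)B_i\\
&+\left(\tfrac{14}3+2\zeta_2-\tfrac23\zeta_3\right)C_i+\tfrac34\zeta_4E_i+6\zeta_3\frac{N_i}{q_i}.
\end{aligned}}\tag{3.2}
$$

For a neutral field the equation is to be multiplied by $q_i$. The rest of this subsection and the next two derive it.

Write the massless scalar propagator as $1/(p^2\Pi_i)$, and let $D_i=1/\Pi_i$. At $\ell=0$, $\Pi_i$ has no one-loop term for any $\epsilon$. Appendix B gives, at $\epsilon=0$,

$$
\Pi_i=1-\tfrac32S_i+\left(\tfrac53+\tfrac23\zeta_3\right)A_i+\left(\tfrac56-\tfrac23\zeta_3\right)B_i+\left(\tfrac{14}3-\tfrac23\zeta_3\right)C_i+\tfrac34\zeta_4E_i . \tag{3.3}
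$$

It remains to find $\Delta_i=F_i-\Pi_i(Q^2)$ at $\ell=0$. We keep $\epsilon\ne0$ and count both $w$ and $\epsilon$ as quantities of first order.

**General form.** Every 1PI vertex supergraph is a 1PI self-energy supergraph with the current inserted on one line. Charge conservation reduces the possible charge factors as follows.

- The insertions on the two lines of a simple bubble in line $k$ have equal integrals, so their sum is proportional to $q_k$.
- In the graph $B$, the symmetry $k\leftrightarrow l$ leaves only $q_k+q_l=-q_i$.
- In the non-planar graph the lines form three classes with equal integrals: two lines at each external vertex and four inner lines. Their total charges are $-q_i$, $-q_i$ and $q_i$.

The one-loop term of $\Delta_i$ vanishes for all $\epsilon$, as shown below. Hence, through third order,

$$
\begin{aligned}
q_i\Delta_i=\sum w\Big\{&P_k\,[\kappa_1(\epsilon)q_l+\kappa_2(\epsilon)q_k]+P_k^2\,(u_1q_l+u_2q_k)+v\,P_kP_l\,q_i\\
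&+\sum_{m,n}w_{k;mn}P_m\,(c_1q_l+c_2q_m+c_3q_n)\Big\}+c_4E_iq_i .
\end{aligned}\tag{3.4}
$$

The coefficients are finite and do not depend on the model. We write $\kappa_j(\epsilon)=\kappa_j(0)+\kappa_j'\epsilon+\dots$.

**Current on an undressed line.** The coefficients $\kappa_1,u_1,c_1$ come from graphs in which $J$ sits on an otherwise bare line $l$. That line must be a scalar. Line $k$ is then an auxiliary field, whose dressed propagator is $D_k(k^2)$.

These vertex graphs are to be compared with the corresponding part of

$$
q_i\Pi_i=q_iZ_i-\sum w\,q_l\int_k\frac{D_kD_l}{k^2l^2}+\text{non-planar terms}.
$$

Set $Q^2=\hat\mu^2=1$. A term $(k^2)^{-\alpha}$ in $D_k$ contributes $-\sum w\,q_l\,\tau(\alpha)$ to $q_i\Delta_i$, where

$$
\tau(\alpha)=\mathcal T(\alpha)-\mathcal G(\alpha,0),
$$

$$
\mathcal T(\alpha)=\int_k\frac{(k^2)^{-\alpha}}{(k-p)^2(k-p')^2}=\frac{\Gamma(1-\epsilon-\alpha)^2\,\Gamma(\epsilon+\alpha)}{N_\epsilon\,\Gamma(2-2\epsilon-\alpha)}, \tag{3.5}
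$$

and $\mathcal G$ is the bubble integral (B.1). Introduce the function

$$
K(\gamma)=\frac{\Gamma(1-\gamma)\,\Gamma(1-\epsilon+\gamma)}{\Gamma(1-\epsilon)}=1-\gamma(\epsilon-\gamma)(\zeta_2+\zeta_3\epsilon)+\text{fourth order}. \tag{3.6}
$$

Then

$$
\tau(\alpha)=\mathcal G(\alpha,0)\,[K(-\alpha)-1]=(\zeta_2+\zeta_3\epsilon)\,\alpha+\zeta_2\alpha^2+\text{third order}. \tag{3.7}
$$

In particular $\tau(0)=0$, which is the vanishing of the one-loop term.

On $D_k$, the variable $\alpha$ acts as $-\partial$, where $\partial=d/d\ln k^2$. By (2.2), each derivative raises the order by one. At $k^2=1$ and through second order,

$$
\partial D_k=P_k-S_k,\qquad \partial^2D_k=\dot P_k+P_k^2=-\epsilon P_k+2P_k^2+S_k .
$$

Inserting these in (3.7) gives

$$
\kappa_1=\zeta_2+(\zeta_2+\zeta_3)\epsilon+\dots,\qquad u_1=c_1=-2\zeta_2 . \tag{3.8}
$$

**The two-loop ladder.** The coefficient $\kappa_2$ is calculated exactly in Appendix B. Its expansion is

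$$
\kappa_2=\zeta_2+(\zeta_2-5\zeta_3)\epsilon+\dots . \tag{3.9}
$$

### B. The vertex at a fixed point

Consider the auxiliary model with superpotential $y\,{\rm tr}(\Phi_1\Phi_2\Phi_3)$ and real $y$. The three fields are matrices of sizes $n_2\times n_3$, $n_3\times n_1$ and $n_1\times n_2$. With $a=y^2/16\pi^2$,

$$
P_j=an_j,\qquad E_j=4a^3n_j,\qquad \sum_{k,l}w_{1;kl}f(k,l)=P_1\,[f(2,3)+f(3,2)] . \tag{3.10}
$$

The charges $q_2,q_3$ are arbitrary, and $q_1=-q_2-q_3$.

The model has a perturbative fixed point at $\gamma_1+\gamma_2+\gamma_3=\epsilon$. We use the standard result that correlators at such a point are conformally covariant order by order (see [9,10]). The possible obstruction is a singlet virial current of dimension three. It is absent here: the only candidates are gradients, which are removed by improvement, and number currents, which have the wrong CP parity.

Put $\nu=d/2$. A scalar field with anomalous dimension $\gamma$ has the propagator $G(p^2)=c\,(p^2)^{\gamma-1}$. Its three-point function with a conserved current has a unique conformal structure. This is the free one multiplied by $(x_{12}^2)^{-\gamma}$, where $x_{12}$ separates the two scalars. In momentum space it reads

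$$
G^\mu=\mathcal C\int\frac{d^dk}{\pi^{\nu}}\,\frac{(p+p'-2k)^\mu}{(k-p)^2(k-p')^2(k^2)^{\nu-\gamma}} , \tag{3.11}
$$

which converges for $0<\gamma<1$.

Contracting (3.11) with $p-p'$ leaves two bubble integrals. The Ward identity $(p-p')\cdot G=q\,[G(p'^2)-G(p^2)]$ then fixes

$$
\mathcal C=q\,c\,\frac{\Gamma(\nu-\gamma)\,\Gamma(\nu-1+\gamma)}{\Gamma(\nu-1)\,\Gamma(\gamma)\,\Gamma(1-\gamma)} . \tag{3.12}
$$

With Feynman parameters $\alpha_0+\alpha_1+\alpha_2=1$, the coefficient of $(p+p')^\mu$ in (3.11) is

$$
\mathcal C\,\frac{\Gamma(2-\gamma)}{\Gamma(\nu-\gamma)}\int d\alpha_1d\alpha_2\,\alpha_0^{\nu-\gamma}\left[\alpha_0(\alpha_1p^2+\alpha_2p'^2)+\alpha_1\alpha_2Q^2\right]^{\gamma-2}.
$$

For $p^2,p'^2\ll Q^2$ the leading term comes from $\alpha_1\sim p'^2/Q^2$ and $\alpha_2\sim p^2/Q^2$. There we may set $\alpha_0=1$ and extend both integrals to infinity. The result is

$$
\mathcal C\,\frac{\Gamma(1-\gamma)^2\,\Gamma(\gamma)}{\Gamma(\nu-\gamma)}\,(p^2p'^2)^{\gamma-1}(Q^2)^{-\gamma}. \tag{3.13}
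$$

By Sec. II C this equals $qF\,G(p^2)G(p'^2)$. Since $\Pi(Q^2)=1/[c\,(Q^2)^\gamma]$, we find

$$
F_i=K(\gamma_i)\,\Pi_i(Q^2)\qquad\text{at the fixed point.} \tag{3.14}
$$

This relation holds to all orders, with $K$ given by (3.6).

### C. The three-loop coefficients

At $\ell=0$ we have $\Pi_1=1+O(a^2)$. Equation (3.14) therefore gives, through third order,

$$
\Delta_1=-\gamma_1(\gamma_2+\gamma_3)(\zeta_2+\zeta_3\epsilon).
$$

Insert $\gamma_1=P_1-P_1(P_2+P_3)$, its permutations, and $\epsilon=P_1+P_2+P_3+O(a^2)$. This yields

$$
\begin{aligned}
q_1\Delta_1=(q_2+q_3)P_1\big\{&\zeta_2(P_2+P_3)+(\zeta_3-\zeta_2)\left[P_2^2+P_3^2+P_1(P_2+P_3)\right]\\
&+(2\zeta_3-4\zeta_2)P_2P_3\big\}.
\end{aligned}\tag{3.15}
$$

Now evaluate (3.4) in the same model with the same value of $\epsilon$. The two expressions are polynomials that agree for all positive integers $n_j$ and all $q_2,q_3$. Their coefficients must be equal:

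| Monomial | Condition |
|---|---|
| $P_1P_2\,q_3$ | $\kappa_1(0)=\zeta_2$ |
| $P_1P_2\,q_2$ | $\kappa_2(0)=\zeta_2$ |
| $P_1P_2^2\,q_3$ | $\kappa_1'+u_1=\zeta_3-\zeta_2$ |
| $P_1P_2^2\,q_2$ | $\kappa_2'+u_2=\zeta_3-\zeta_2$ |
| $P_1^2P_2\,q_2$ | $\kappa_2'-c_2=\zeta_3-\zeta_2$ |
| $P_1^2P_2\,q_3$ | $\kappa_1'+c_1-c_2+c_3=\zeta_3-\zeta_2$ |
| $P_1P_2P_3\,(q_2+q_3)$ | $\kappa_1'+\kappa_2'+c_1+c_2-2c_3-2v=2\zeta_3-4\zeta_2$ |
| $a^3n_1\,q_1$ | $c_4=0$ |

The first three conditions contain only numbers calculated directly in (3.8) and (3.9), and all three are satisfied. They test the conformal argument and the graph calculation against each other, at two loops and at three loops.

The other five conditions give

$$
u_2=6\zeta_3-2\zeta_2,\qquad c_2=c_3=2\zeta_2-6\zeta_3,\qquad v=\zeta_2,\qquad c_4=0 . \tag{3.16}
$$

These coefficients are model independent, so we may return to arbitrary couplings and set $\epsilon=0$. Using $q_m+q_n=-q_k$ and $q_k+q_l=-q_i$ in (3.4), we obtain

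$$
\Delta_i=\zeta_2\,(-S_i+2A_i+B_i+2C_i)+6\zeta_3N_i/q_i . \tag{3.17}
$$

Adding (3.3) gives (3.2) and completes the derivation.

At $\epsilon=0$ and lowest order, $N_i=\sum w\,q_k\dot P_k$. The only term of (3.2) that distinguishes different currents is thus proportional to $\beta$ functions. This resembles the breaking of the Crewther relation in QCD [18].

### D. Cross section

The current is not renormalized, so $dF_i/d\ln\mu^2=\gamma_iF_i$. Let $w(\lambda)$ denote the running couplings at the scale $\mu^2\exp\lambda$. The solution, of the form used in [6], is

$$
F_i=\big[1+h_i(w(\ell))\big]\exp\left[-\int_0^\ell d\lambda\,\gamma_i(w(\lambda))\right]. \tag{3.18}
$$

The terms $y^{2n}\ell^{\,n-k}$ require $h$ through $k$ loops and $\gamma$ through $k+1$ loops. Equation (3.2) and the four-loop anomalous dimension [14] therefore determine all of them for $k\le3$. At fixed order, only (2.4) is needed:

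$$
\ln F_i=h_i+(\dot h_i-\gamma_i)\,\ell-\tfrac12\dot\gamma_i\,\ell^2-\tfrac16\ddot\gamma_i\,\ell^3+O(y^8). \tag{3.19}
$$

Let $a_{t,b}=y_{t,b}^2/16\pi^2$. For the squark doublet we write $F_L^W$ and $F_L^Y$ for the $SU(2)$ and hypercharge form factors. The singlets have only the latter. The invariants of Appendix A give

$$
\begin{aligned}
h_L^{W,Y}={}&-\left(\tfrac{15}2+5\zeta_2\right)(a_t^2+a_b^2)+\left(111+72\zeta_2-\tfrac{32}3\zeta_3+3\zeta_4\right)(a_t^3+a_b^3)\\
&+\left(\tfrac{70}3+10\zeta_2-\tfrac{10}3\zeta_3\right)a_ta_b(a_t+a_b)+6\zeta_3\,n_L^{W,Y},\\[4pt]
h_{t_R}={}&-(3+2\zeta_2)\,a_t(4a_t+a_b)+\left(174+108\zeta_2-\tfrac{40}3\zeta_3+6\zeta_4\right)a_t^3\\
&+\left(\tfrac{134}3+32\zeta_2-\tfrac{28}3\zeta_3\right)a_t^2a_b+\left(50+24\zeta_2-\tfrac{16}3\zeta_3\right)a_ta_b^2+6\zeta_3\,n_{t_R}.
\end{aligned}\tag{3.20}
$$

The expression for $h_{b_R}$ follows from $h_{t_R}$ by exchanging $a_t\leftrightarrow a_b$ and replacing $n_{t_R}$ by $n_{b_R}$. The quantities $n=N/q$ are

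$$
\begin{aligned}
n_L^W&=-3(a_t\dot a_t+a_b\dot a_b),& n_L^Y&=a_t\dot a_t-5a_b\dot a_b,\\
n_{t_R}&=-\tfrac12a_t(10\dot a_t+\dot a_b),& n_{b_R}&=a_b(\dot a_t-8\dot a_b).
\end{aligned}\tag{3.21}
$$

At this order $\dot a_t=a_t(6a_t+a_b)$ and $\dot a_b=a_b(6a_b+a_t)$.

For $y_b=0$, Eq. (3.19) becomes

$$
\begin{aligned}
\ln F_{t_R}={}&-2a_t\ell+a_t^2\left(-6\ell^2+8\ell-12-8\zeta_2\right)\\
&+a_t^3\Big[-24\ell^3+70\ell^2-(174+96\zeta_2+12\zeta_3)\,\ell\\
&\qquad\quad+174+108\zeta_2-\tfrac{580}3\zeta_3+6\zeta_4\Big],\\[4pt]
\ln F_L^{W,Y}={}&-a_t\ell+a_t^2\left(-3\ell^2+5\ell-\tfrac{15}2-5\zeta_2\right)\\
&+a_t^3\Big[-12\ell^3+41\ell^2-(105+60\zeta_2+6\zeta_3)\,\ell\\
&\qquad\quad+111+72\zeta_2+z^{W,Y}\zeta_3+3\zeta_4\Big],
\end{aligned}\tag{3.22}
$$

with $z^W=-356/3$ and $z^Y=76/3$. The highest logarithms agree with the results $(1-6a_t\ell)^{1/3}$ and $(1-6a_t\ell)^{1/6}$ of [6].

We now attach the external legs (2.5) to the vertex (2.6). For fully polarized beams with electron chirality $\chi=L,R$, the cross section for $\tilde q_i\tilde q_j^*$ is

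$$
\sigma_\chi=\frac{\beta_{ij}^3}{8\pi s}\,|\mathcal A_\chi^{ij}|^2,
$$

$$
\mathcal A_\chi^{ij}=\sum_{a=L,R}R_{ia}\bar R_{aj}\left[g^2\,T^3_{e_\chi}T^3_a\,F_a^W+g'^2\,Y_{e_\chi}Y_a\,F_a^Y\right], \tag{3.23}
$$

up to power corrections. Here $\beta_{ij}=2|\vec p\,|/\sqrt s$, the electric charge is $T^3+Y$, and the colour sum is included. The unpolarized cross section is $(\sigma_L+\sigma_R)/4$.

The soft parameters thus enter each channel through only two constants, $R_{iL}\bar R_{Lj}$ and $R_{iR}\bar R_{Rj}$, apart from $\rho$ and the phase space. To retain the power corrections at one loop, one adds the amplitude of [1,2], converted to the present scheme, and subtracts its high energy limit.

For an unmixed squark the factors $R$ cancel in ratios. An exact example is $\tilde b_L$ when $y_b$ and its trilinear term vanish. The ratio of $s\sigma/\beta^3$ at two energies is then fixed by (3.18), given $g$ and $g'$. For an unmixed doublet squark the ratio of the polarized amplitudes is

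$$
\frac{\mathcal A_L}{\mathcal A_R}=\frac12+3T^3\,\frac{g^2}{g'^2}\,\frac{F_L^W}{F_L^Y},\qquad
\frac{F_L^W}{F_L^Y}=1+12\zeta_3\,(a_b\dot a_b-2a_t\dot a_t)+O(y^8). \tag{3.24}
$$

Its left-right asymmetry therefore receives no Yukawa vertex correction at one or two loops. For $y_b=0$ the first correction is $F_L^W/F_L^Y=1-144\zeta_3a_t^3$.

## IV. NUMERICAL RESULTS

The numbers in this section are obtained by substitution in (3.22), with $y_b=0$.

We first take $\sqrt s=10\mu$, with $\mu$ of the order of the squark masses. Then

$$
\ln|F_{t_R}|^2=-10.42\,a_t+28.4\,a_t^2+869\,a_t^3 . \tag{4.1}
$$

For $y_t(\mu)=1$ the three terms are $-6.60\%$, $+0.11\%$ and $+0.02\%$.

The leading logarithm $-12a_t^2\ln^2(s/\mu^2)$ alone would give $-1.0\%$ for the second term. At this energy it has the wrong sign and is about nine times too large. The subleading terms are therefore needed even to estimate the two-loop vertex correction.

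Equation (4.1) does not include the constant factors $R$. A quantity free of them is the logarithmic slope. With $a_t$ evaluated at $\mu^2=s$,

$$
\begin{aligned}
\frac{d\ln|F_{t_R}|^2}{d\ln s}&=-4a_t+64a_t^2-(1484-112\pi^2+24\zeta_3)\,a_t^3,\\
\frac{d\ln|F_L|^2}{d\ln s}&=-2a_t+34a_t^2-(826-52\pi^2+12\zeta_3)\,a_t^3 .
\end{aligned}\tag{4.2}
$$

The two brackets equal $407.5$ and $327.2$. For $y_t(\sqrt s)=1$, the two-loop terms reduce the magnitude of the slopes by 10% and 11%. The three-loop terms increase it by 0.4% and 0.7%.

## V. SUMMARY AND CONCLUSION

We have obtained the Yukawa corrections to the electroweak vertices in high energy stop and sbottom pair production through three loops. The result covers diagonal and off-diagonal production with arbitrary $y_t$ and $y_b$. It extends the one-loop results of [1,2] by two orders at high energy. It also extends the resummation of [6] by three orders in the logarithms.

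The general formula (3.2) holds for any cubic superpotential with diagonal two-point functions. By supersymmetry it applies also to the fermionic partners.

For $y_t\simeq1$ the series is well behaved, and the two-loop vertex correction is much smaller than its leading logarithm suggests. The $SU(2)$ and hypercharge vertices first differ at three loops, by a term proportional to the $\beta$ functions.

A complete prediction at this accuracy would also need the mixed gauge and Yukawa corrections and the three-loop wave function factors. Near threshold the multi-loop power corrections would be needed as well. These have not been calculated here.

## Appendix A

The relevant superpotential is $y_t\,t^c\,Q_L\!\cdot\!H_2+y_b\,b^c\,H_1\!\cdot\!Q_L$. The hypercharges of $Q_L,t^c,b^c,H_2,H_1$ are $\frac16,-\frac23,\frac13,\frac12,-\frac12$. We label the first three multiplets by $L,t_R,b_R$.

With $f\{k,l\}=f(k,l)+f(l,k)$, the sums $\sum w\,f(k,l)$ are

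$$
\begin{aligned}
L&:\quad a_t\,f\{t^c,H_2\}+a_b\,f\{b^c,H_1\},\\
t_R&:\quad 2a_t\,f\{Q_L,H_2\},\\
H_2&:\quad 3a_t\,f\{Q_L,t^c\}.
\end{aligned}\tag{A.1}
$$

Those for $b_R$ and $H_1$ follow by $t\leftrightarrow b$ and $H_2\leftrightarrow H_1$. The invariants are

| | $L$ | $t_R$ | $H_2$ |
|---|---|---|---|
| $P$ | $a_t+a_b$ | $2a_t$ | $3a_t$ |
| $S$ | $5(a_t^2+a_b^2)$ | $8a_t^2+2a_ta_b$ | $9a_t^2+3a_ta_b$ |
| $A$ | $13(a_t^3+a_b^3)$ | $20a_t^3+4a_t^2a_b+2a_ta_b^2$ | $15a_t^3+6a_t^2a_b+3a_ta_b^2$ |
| $B$ | $12(a_t^3+a_b^3)$ | $12a_t^2(a_t+a_b)$ | $12a_t^2(a_t+a_b)$ |
| $C$ | $17(a_t^3+a_b^3)+5a_ta_b(a_t+a_b)$ | $28a_t^3+6a_t^2a_b+10a_ta_b^2$ | $39a_t^3+6a_t^2a_b+15a_ta_b^2$ |
| $E$ | $4(a_t^3+a_b^3)$ | $8a_t^3$ | $12a_t^3$ |

The couplings run as $\dot a_t=a_t(\gamma_L+\gamma_{t_R}+\gamma_{H_2})$, and similarly for $a_b$. As a check, the table and (2.4) give

$$
\gamma_{t_R}^{(3)}=(30+12\zeta_3)a_t^3+2a_t^2a_b+18a_ta_b^2,
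$$

and, for $y_b=0$,

$$
\dot a_t=6a_t^2-22a_t^3+(102+36\zeta_3)a_t^4 .
$$

Both agree with [13].

Equation (3.21) follows from $N_i=\sum w\,q_k\dot P_k$ and (A.1). For the $SU(2)$ current on the doublet, the internal Higgs field has charge $-q_i$ and the internal singlet has charge zero.

## Appendix B

### 1. The two-point function

At unit external momentum the bubble integral is

$$
\mathcal G(\alpha,\beta)=\int_k\frac1{(k^2)^{1+\alpha}[(k-p)^2]^{1+\beta}}
=\frac{\Gamma(1-\epsilon-\alpha)\Gamma(1-\epsilon-\beta)\Gamma(\epsilon+\alpha+\beta)}{N_\epsilon\,\Gamma(1+\alpha)\Gamma(1+\beta)\Gamma(2-2\epsilon-\alpha-\beta)} . \tag{B.1}
$$

Through order $\epsilon^3$ we need

$$
\begin{aligned}
r_1&=2\epsilon\,\mathcal G(\epsilon,0)=1+\epsilon+3\epsilon^2+(9-6\zeta_3)\epsilon^3,\\
r_2&=3\epsilon\,\mathcal G(2\epsilon,0)=1+2\epsilon+8\epsilon^2+(32-16\zeta_3)\epsilon^3,\\
r_3&=3\epsilon\,\mathcal G(\epsilon,\epsilon)=1+2\epsilon+8\epsilon^2+(32-22\zeta_3)\epsilon^3 .
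\end{aligned}\tag{B.2}
$$

The planar graphs follow by iterating $\Pi_i=Z_i+\frac12\sum w\int_kD_kD_l/(k^2l^2)$. With $x=(\hat\mu^2/p^2)^\epsilon$, the renormalized one-loop and two-loop terms are

$$
\Pi_i^{(1)}=P_i\,\frac{x-1}\epsilon,\qquad
\Pi_i^{(2)}=-\frac{S_i}{\epsilon^2}\left[\frac{r_1x^2}2-x+\frac{1-\epsilon}2\right]. \tag{B.3}
$$

At $x=1$, before the overall subtraction, the three-loop coefficients are

$$
\begin{aligned}
A_i:&\quad\frac{r_2/3-r_1+1}{\epsilon^3}=\frac1{3\epsilon^3}-\frac1{3\epsilon^2}-\frac1{3\epsilon}+\frac53+\frac23\zeta_3,\\
B_i:&\quad\frac{r_3/3-r_1+1}{2\epsilon^3}=\frac1{6\epsilon^3}-\frac1{6\epsilon^2}-\frac1{6\epsilon}+\frac56-\frac23\zeta_3,\\
C_i:&\quad\frac{r_1r_2/3-r_1+1-\epsilon}{2\epsilon^3}=\frac1{6\epsilon^3}-\frac1{2\epsilon^2}+\frac2{3\epsilon}+\frac{14}3-\frac23\zeta_3 .
\end{aligned}\tag{B.4}
$$

Three times the residues of the simple poles reproduce the coefficients in (2.4).

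The non-planar graph contributes $E_i\,[\zeta_3/(2\epsilon)+f]$. We extract the number $f$ from published results for the model $y\Phi^3/6$, in which

$$
P=\tfrac12a,\qquad S=\tfrac12a^2,\qquad A=B=\tfrac14a^3,\qquad C=\tfrac12a^3,\qquad E=a^3 .
$$

For this model Ref. [14] gives the anomalous dimension in minimal subtraction and in the momentum subtraction scheme, where $\Pi=1$ at the subtraction point:

$$
\begin{aligned}
\gamma&=\tfrac12a-\tfrac12a^2+\tfrac18(12\zeta_3+5)a^3+\tfrac18(18\zeta_4-60\zeta_3-80\zeta_5-9)a^4,\\
\gamma_{\rm MOM}&=\tfrac12a_M-\tfrac12a_M^2+\tfrac14(6\zeta_3+7)a_M^3-\tfrac12(13\zeta_3+20\zeta_5+20)a_M^4 .
\end{aligned}\tag{B.5}
$$

Write $D=1+d_2a^2+d_3a^3$ at $\ell=0$. The two schemes are related by

$$
a_M=aD^3,\qquad \gamma_{\rm MOM}=\gamma\,(1+3a\,\partial_a\ln D).
$$

It follows that the three-loop and four-loop coefficients of $\gamma_{\rm MOM}$ exceed those of $\gamma$ by $\frac32d_2$ and $3d_3$. Then (B.5) gives

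$$
d_2=\tfrac34,\qquad d_3=-\tfrac{71}{24}+\tfrac13\zeta_3-\tfrac34\zeta_4 .
$$

On the other hand, (B.3) and (B.4) give $d_2=\frac34$ and $d_3=-\frac{71}{24}+\frac13\zeta_3-f$. Hence $f=\frac34\zeta_4$, which establishes (3.3).

### 2. The two-loop vertex

We calculate the coefficient $\kappa_2$ of $\sum w\,P_kq_k$ in $q_i\Delta_i$, with $Q^2=\hat\mu^2=1$. Here the line $k$ contains a bubble made of lines $m,n$. An insertion of $J$ on a scalar line gives minus its charge. The counterterm graphs cancel in $\Delta_i$ because $\tau(0)=0$.

There are three contributions.

- The insertions on line $k$, on either side of the bubble, give $2\mathcal G(\epsilon,0)/\epsilon$.
- The term $-q_i\Pi_i$ gives $-\mathcal G(\epsilon,0)/\epsilon$.
- The insertion inside the bubble gives $-\mathcal L$, where we used $\sum_{m,n}w_{k;mn}q_m=-P_kq_k$.

The ladder integral is

$$
\mathcal L=\int_l\int_n\frac{l^2n^2+k_1^2k_2^2+{\rm tr}(\hat k_2\hat l\hat k_1\hat n)}{l^2\,k_1^2\,k_2^2\,n^2\,m_1^2\,m_2^2}. \tag{B.6}
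$$

Here $k_1=p-l$, $k_2=p'-l$ and $m_j=k_j-n$. A hat denotes contraction with Pauli matrices, with ${\rm tr}(\hat a\hat b)=2a\cdot b$. The three terms correspond to line $k$ being a scalar, an auxiliary field and a fermion.

Let $\perp$ denote components orthogonal to $p$ and $p'$. Using $\hat k_2\hat l\hat k_1=\hat p'\hat l\hat p+l^2(\hat l-\hat p-\hat p')$, the numerator becomes

$$
k_1^2k_2^2+l_\perp\!\cdot n_\perp+l^2\left[\tfrac12(m_1^2+m_2^2-k_1^2-k_2^2)-n\cdot(p+p')\right]. \tag{B.7}
$$

The terms with a factor $l^2$ are two-point integrals depending only on $p-p'$. The first of them vanishes by the symmetry $k_j\leftrightarrow m_j$. The second vanishes because $(p-p')\cdot(p+p')=0$.

The term $k_1^2k_2^2$ gives $\mathcal T(\epsilon)/\epsilon$. Since $\kappa_1=\tau(\epsilon)/\epsilon$, we arrive at

$$
\kappa_2=-\kappa_1-I,\qquad I=\int_l\int_n\frac{l_\perp\!\cdot n_\perp}{l^2k_1^2k_2^2n^2m_1^2m_2^2}. \tag{B.8}
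$$

Integration by parts [17] with the operator $\partial_n\cdot n$ gives

$$
(1-2\epsilon)\,I=2\,(I_a-I_b). \tag{B.9}
$$

The integrals $I_a$ and $I_b$ have the integrand of $I$ multiplied by $n^2/m_1^2$ and $k_1^2/m_1^2$, respectively. We use $l$ and $r=l+n$ as loop momenta.

The integral $I_a$ factorizes:

$$
I_a=-\int_l\frac{l_\perp^2}{l^2k_1^2k_2^2}\int_r\frac1{(m_1^2)^2m_2^2}=\frac1{2\epsilon}\cdot\frac{1-2\epsilon}\epsilon . \tag{B.10}
$$

In $I_b$ we combine $l^2$ and $k_2^2$ with a Feynman parameter $\xi$ and integrate over $l$. With $r_\xi=r-\xi p'$,

$$
I_b=\frac12\int_0^1d\xi\int_r\frac1{(m_1^2)^2m_2^2}\left[\frac{r_\perp^2}{(r_\xi^2)^{1+\epsilon}}-\frac{1-\epsilon}\epsilon\,\frac1{(r_\xi^2)^\epsilon}\right]
\equiv\frac12\left[J_1-\frac{1-\epsilon}\epsilon J_2\right]. \tag{B.11}
$$

The factor $r_\perp^2$ is equivalent to a factor $1-\epsilon$ and a shift $d\to d+2$. Next we combine $(r_\xi^2)^\alpha$ with $m_2^2$, using a parameter $\eta$. The $r$ integral is then a bubble with indices $(\alpha+1,2)$ and squared momentum $1-\eta(1-\xi)$.

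For both $\alpha=1+\epsilon$ and $\alpha=\epsilon$, the remaining parameter integral is

$$
\int_0^1d\xi\,d\eta\;\eta^{\alpha-1}\,[1-\eta(1-\xi)]^{-1-2\epsilon}
=\frac1{\alpha-1}\left[-\frac1{2\epsilon}-\frac{\Gamma(\alpha)\Gamma(-2\epsilon)}{\Gamma(\alpha-2\epsilon)}\right]. \tag{B.12}
$$

With $\bar K=K(-\epsilon)=\Gamma(1+\epsilon)\Gamma(1-2\epsilon)/\Gamma(1-\epsilon)$, this gives

$$
J_1=\frac{(1-\epsilon)\,r_1\,(\bar K-1)}{2\epsilon^2},\qquad
J_2=-\frac{(1-3\epsilon)\,r_1\,(\bar K+1)}{2\epsilon(1-\epsilon)},
$$

and hence

$$
I_b=\frac{r_1}{2\epsilon^2}\left[(1-2\epsilon)\bar K-\epsilon\right]. \tag{B.13}
$$

By (3.7), $\kappa_1=r_1(\bar K-1)/(2\epsilon^2)$. Equations (B.9), (B.10) and (B.13) then give

$$
I=\frac{1-\omega}{\epsilon^2}-2\kappa_1,
$$

where

$$
\omega=\frac{1-3\epsilon}{1-2\epsilon}\,r_1=\frac{\Gamma(1+2\epsilon)\Gamma(1-2\epsilon)^2}{\Gamma(1+\epsilon)^2\Gamma(1-\epsilon)\Gamma(1-3\epsilon)}=1-6\zeta_3\epsilon^3+O(\epsilon^4).
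$$

The exact two-loop result is therefore

$$
\kappa_2=\kappa_1-\frac{1-\omega}{\epsilon^2}=\kappa_1-6\zeta_3\epsilon+O(\epsilon^2), \tag{B.14}
$$

which is (3.9).
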